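\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\p}{\mathfrak p}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\hf}{\frac12}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}
\renewcommand{\Re}{\operatorname{Re}}

\title{Chebyshev's Bias in Number Fields\\ without the Deep Riemann Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aoki and Koyama measured Chebyshev's bias in a Galois extension by summing $N(\p)^{-1/2}$ over Frobenius classes. They showed that an asymptotic formula for these sums is equivalent to the Deep Riemann Hypothesis (DRH). We prove two forms of their formula from the Generalized Riemann Hypothesis (GRH) alone.

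If each class contributes exactly its Chebotarev share of the primes, the formula holds for all $x$ with the optimal error $O(1/\log x)$, and it is equivalent to GRH. If the primes are cut off by norm, the points up to $X$ where the error exceeds a given constant lie in $O((\log X)^2)$ short intervals. It follows that the formula, and the limit predicted by DRH, hold along $x=q^n$ for every real $q>1$ outside a set of Hausdorff dimension zero. By the recent proofs of GRH for Artin $L$-functions, these results are unconditional. DRH along all real $x$ remains open.
\end{abstract}

\noindent{\bf Mathematics Subject Classification}\quad 11M26, 11N05, 11N13, 11R42, 11R44

\section{Introduction}

In 1853 Chebyshev noticed that the primes $3\bmod 4$ usually outnumber the primes $1\bmod 4$. The lead nevertheless changes infinitely often (Littlewood \cite{Li}). Under GRH and a linear independence hypothesis, the primes $3\bmod 4$ are ahead with logarithmic density $0.9959\ldots$ (Rubinstein--Sarnak \cite{RS}). Aoki and Koyama \cite{AK} interpreted the bias as saying that one class of primes arrives earlier than the other, and they measured this by giving $p$ the weight $1/\sqrt p$.

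Their setting is as follows. Let $L/K$ be a finite Galois extension of number fields with group $G\ne\{1\}$. Let $S$ be the set of prime ideals of $K$, and $\pi_K(x)$ the number of those with norm at most $x$. For $\sigma\in G$, let $c_\sigma$ be its conjugacy class and $S_\sigma$ the set of unramified primes with Frobenius class $c_\sigma$. By Chebotarev's theorem, $S_\sigma$ has density $\delta_\sigma=|c_\sigma|/[L:K]$. Put
\[
\pi_{\hf,K}(x)=\sum_{N(\p)\le x}\frac1{\sqrt{N(\p)}},\qquad
\pi_{\hf}(x;\sigma)=\sum_{\p\in S_\sigma,\ N(\p)\le x}\frac1{\sqrt{N(\p)}}.
\]
The letter $\rho$ always denotes a nontrivial irreducible representation of $G$, with character $\chi_\rho$ and Artin $L$-function $L_K(s,\rho)=\prod_\p L_\p(s,\rho)$. We write
\[
m_\rho=\ord_{s=\hf}L_K(s,\rho),\qquad
\nu(\rho)=\frac1{|G|}\sum_{\tau\in G}\chi_\rho(\tau^2),\qquad
C(\sigma)=\sum_\rho\overline{\chi_\rho(\sigma)}\Big(\frac{\nu(\rho)}2+m_\rho\Big).
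\]
The real number $C(\sigma)$ is denoted by $M(\sigma)+m(\sigma)$ in \cite{AK}. Let $\gamma_0$ be Euler's constant.

\begin{conj}[Deep Riemann Hypothesis; see \cite{KKK}]
As $x\to\infty$, the quantity $(\log x)^{m_\rho}\prod_{N(\p)\le x}L_\p(\hf,\rho)$
\begin{description}
\item[DRH(A)] has a nonzero limit;
\item[DRH(B)] tends to $\mathcal L(\rho):=\sqrt2^{\,\nu(\rho)}e^{-m_\rho\gamma_0}\lim_{z\to0}z^{-m_\rho}L_K(\hf+z,\rho)$.
\end{description}
\end{conj}

The main theorem of Aoki and Koyama \cite[Theorem 2.2]{AK} says that DRH(A) holds for all $\rho$ if and only if, for every $\sigma$, there is a constant $b(\sigma)$ such that
\begin{equation}\label{AK}
\pi_{\hf,K}(x)-\frac{[L:K]}{|c_\sigma|}\pi_{\hf}(x;\sigma)=C(\sigma)\log\log x+b(\sigma)+R_\sigma(x)
\end{equation}
with $R_\sigma(x)\to0$. For geometric extensions of function fields over $\mathbb F_q$, where $x$ runs through the powers of $q$, DRH is known \cite{Co,KKK}. We therefore treat number fields only.

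We say that \emph{GRH holds for $L/K$} if no $L_K(s,\rho)$ has a zero or a pole in $\Re s>\hf$. After Alp\"oge's proof for Dirichlet $L$-functions, this was established for every $L/K$ in recent preprints. We refer to Liu \cite[Theorem 1.1]{Liu}, who also describes the proofs of OpenAI and of Chen. That theorem states that the completion of each $L_K(s,\rho)$ is entire and has all its zeros on $\Re s=\hf$. We keep GRH in our statements to show where it enters; by this theorem the assumption may be dropped.

GRH does not settle \eqref{AK}. It gives the error $O(\sqrt x\log^2x)$ in the prime number theorem for $\rho$, whereas DRH amounts to $o(\sqrt x\log x)$ (Conrad \cite{Co}). Under GRH and the Ramanujan conjecture, Sheth \cite{Sh} obtained DRH for automorphic $L$-functions outside a set of finite logarithmic measure. For residue classes, under GRH, Hayani \cite{H1} bounded the remainder by $(\log\log x)^{3+\varepsilon}/\log x$ on a set of natural density one. He and Suzuki \cite{Su} also proved averaged versions. Hayani \cite{H2} treated, for all $x$, special pairs of classes for which the contributions of the zeros cancel. Aoki \cite{Ao} evaluated $b(\sigma)$ under DRH.

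Our first theorem has no exceptional set. To decide which class arrives earlier, we take from each class the number of primes that Chebotarev's theorem predicts.

\begin{definition}
Let $\pi^*_{\hf}(x;\sigma)$ be the sum of $N(\p)^{-1/2}$ over the first $\lfloor\delta_\sigma\pi_K(x)\rfloor$ primes of $S_\sigma$, listed by nondecreasing norm.
\end{definition}

\begin{thm}[a part of Theorem \ref{main}]\label{A}
GRH holds for $L/K$ if and only if, for every $\sigma\in G$, there is a constant $b(\sigma)$ such that
\[
\pi_{\hf,K}(x)-\frac{[L:K]}{|c_\sigma|}\pi^*_{\hf}(x;\sigma)=C(\sigma)\log\log x+b(\sigma)+O\Big(\frac1{\log x}\Big)\qquad(x\ge3).
\]
The error term is never $o(1/\log x)$.
\end{thm}

Our second theorem concerns the original sums. Define $R_\sigma(x)$ by \eqref{AK}, with the constant $b(\sigma)$ of Theorem \ref{A}.

\begin{thm}[Theorem \ref{norm}, Corollaries \ref{geom} and \ref{density}]\label{B}
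Assume GRH for $L/K$.
\begin{enumerate}[(i)]
\item Let $0<\varepsilon\le1$. The large $x\le X$ with $|R_\sigma(x)|>\varepsilon$ are covered by $O(\varepsilon^{-2}\log^2X)$ intervals of the form $[a,\,a+a\exp(-\kappa\sqrt{\varepsilon\log a})]$, where $\kappa>0$ depends only on $L/K$.
\item For every real $q>1$ outside a set of Hausdorff dimension zero, we have $R_\sigma(q^n)\to0$, and DRH(B) holds along $x=q^n$.
\item Let $\omega$ be positive and nondecreasing. Then $|R_\sigma(x)|\le\omega(x)/\log x$ on a set of natural density one if and only if $\omega(x)\to\infty$.
\end{enumerate}
\end{thm}

Part (ii) is the counterpart of the function field theorem. A bound for the measure of the exceptional $x$, as in \cite{Sh,H1}, does not bound this dimension; the new ingredient is the number of intervals in (i). Part (iii) replaces the factor $(\log\log x)^{3+\varepsilon}$ of \cite{H1} by the best possible condition.

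Several ideas are borrowed. The mean square estimates for sums over zeros follow Cram\'er \cite{Cr}, Selberg \cite{Se} and Gallagher \cite{Ga}. The evaluation of $\mathcal L(\rho)$ follows Goldfeld \cite{Go} and Conrad \cite{Co}. Theorem \ref{A} rests on the cancellation of a boundary term, and Akatsuka \cite{Ak} obtained such a cancellation for $\zeta(s)$ by replacing $x$ with $\vartheta(x)$ in the main term. Kerr \cite{Ke} used Bohr sets to show, under RH, that the large values of $|\psi(x)-x|$ concentrate in few short intervals. We count intervals by a different method, based on quadratic variation.

We close the introduction with two examples, in which GRH is supplied by \cite{Liu}.

\begin{ex}[Chebyshev's original case (Example \ref{four})]
Let $p_k$ and $p_k'$ be the $k$-th primes congruent to $1$ and to $3$ modulo $4$. There is a constant $c$ such that, for all $n\ge3$,
\begin{equation}\label{mod4}
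\sum_{k\le n}\bigg(\frac1{\sqrt{p_k'}}-\frac1{\sqrt{p_k}}\bigg)=\hf\log\log(n\log n)+c+O\Big(\frac1{\log n}\Big).
\end{equation}
\end{ex}

\begin{ex}[Splitting and principal primes (Corollary \ref{split})]
In the sense of Theorem \ref{A}, every Galois extension of even degree is biased against completely split primes. Every number field of even class number is biased against principal primes.
\end{ex}

\section{Bias of primes taken in Chebotarev proportion}

Implied constants depend only on $L/K$ unless indicated. We write $y=\log x$, and $\sum_{[\sigma]}$ denotes a sum over conjugacy classes.

\begin{thm}\label{main}
The following (i), (ii) and (iii) are equivalent.
\begin{enumerate}[(i)]
\item GRH holds for $L/K$.
\item For every $\sigma\in G$ there is a constant $b(\sigma)$ such that
\[
\pi_{\hf,K}(x)-\delta_\sigma^{-1}\pi^*_{\hf}(x;\sigma)=C(\sigma)\log\log x+b(\sigma)+O(1/\log x).
\]
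\item For all $\sigma,\tau\in G$ there is a constant $c$ such that
\[
\frac{\pi^*_{\hf}(x;\tau)}{|c_\tau|}-\frac{\pi^*_{\hf}(x;\sigma)}{|c_\sigma|}=\frac{C(\sigma)-C(\tau)}{[L:K]}\log\log x+c+O(1/\log x).
\]
\end{enumerate}
When they hold, the error in (ii) is not $o(1/\log x)$ for any $\sigma$.
\end{thm}

\begin{cor}\label{euler}
Assume GRH for $L/K$. Let $P(x)$ consist of the ramified primes and the primes occurring in the sums $\pi^*_{\hf}(x;\sigma)$, $\sigma\in G$. Then for every $\rho$,
\[
(\log x)^{m_\rho}\prod_{\p\in P(x)}L_\p(\tfrac12,\rho)=\mathcal L(\rho)+O(1/\log x).
\]
\end{cor}

The proofs need a lemma and a proposition. Let $\chi_\rho(\p^k)$ be the trace of $\rho(\mathrm{Frob}_\p)^k$ on the inertia invariants. For $\gamma\in\R$, let $a_\rho(\gamma)$ be the order of $L_K(s,\rho)$ at $\hf+i\gamma$. Put
\[
D_\rho(y)=e^{-y/2}\sum_{N(\p)^k\le e^y}\chi_\rho(\p^k)\log N(\p),\qquad
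Z_{\rho,j}(y)=\sum_\gamma\frac{a_\rho(\gamma)e^{i\gamma y}}{\hf+i\gamma}.
\]
The last sum is over $|\gamma|\le e$ if $j=1$, and over $e^{j-1}<|\gamma|\le e^j$ if $j\ge2$.

We also fix a smooth, real, even function $g$ supported in $[-\hf,\hf]$ such that $h(r)=\int g(v)e^{irv}dv$ satisfies $h\ge0$ on $\R$ and $h\ge1$ on $[-2,2]$. A large multiple of $g_0*g_0$ will do, where $g_0\ge0$ is an even bump function on $[-\frac14,\frac14]$.

\begin{lem}
Assume GRH for $L/K$. For $y\ge\log2$, $T\ge2$, integers $j,J\ge1$ and every bounded interval $I\subset\R$,
\begin{gather}
D_\rho(y)=-\sum_{j\le J}Z_{\rho,j}(y)+O\big((y+J)^2e^{y/2-J}+ye^{-y/2}\big),\label{EF}\\
\sum_{|\gamma|\le T}|a_\rho(\gamma)|\ll T\log T,\qquad
\sum_{|\gamma|\le T}a_\rho(\gamma)=\frac{[K:\Q]\dim\rho}{\pi}\,T\log T+O(T),\label{count}\\
e^{j}\int_I|Z_{\rho,j}|^2+e^{-j}\int_I|Z'_{\rho,j}|^2\ll j(j+|I|).\label{L2}
\end{gather}
\end{lem}

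\begin{proof}
Let $\phi$ run through the nontrivial characters of the cyclic subgroups of $G$. A class function orthogonal to every $\Ind\phi$ is constant on each cyclic subgroup, and so is constant. Hence $\chi_\rho$ is a linear combination of the characters $\Ind\phi$. The quantities $D_\rho$, $a_\rho$ and $\dim\rho$ are linear in the character, so it suffices to prove the estimates with $\Ind\phi$ in place of $\rho$.

The function $L(s,\phi)=L_K(s,\Ind\phi)$ is an entire Hecke $L$-function. It is a product of functions $L_K(s,\rho)$, because $\Ind\phi$ has no trivial constituent. The same holds for $\bar\phi$, so by the functional equation its nontrivial zeros lie on the critical line. Now \eqref{EF} is the explicit formula truncated at $T=e^J$, whose error is $O(xT^{-1}\log^2(xT)+\log x)$ for $x,T\ge2$ (see \cite[Theorem 7.1]{LO}). The estimates \eqref{count} come from the Riemann--von Mangoldt formula \cite[Theorem 5.8]{IK}.

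For \eqref{L2}, put $T=e^j$ and list the ordinates $\gamma$ with multiplicity. Write $-L'/L(s,\phi)=\sum\Lambda_\phi(n)n^{-s}$, so that $\Lambda_\phi(n)\ll\Lambda(n)$. For $|u|\le2T$, Weil's explicit formula \cite[\S5.5]{IK} gives
\[
\sum_\gamma h(j(\gamma-u))=-\frac2j\Re\sum_n\frac{\Lambda_\phi(n)}{n^{1/2+iu}}\,g\Big(\frac{\log n}j\Big)+O(1),
\]
since the conductor and gamma factors contribute $\ll\int h(j(r-u))\log(|r|+2)\,dr\ll1$. By the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK},
\[
\int_{-2T}^{2T}\Big(\sum_\gamma h(j(\gamma-u))\Big)^2du\ll T+\frac T{j^2}\sum_{n\le T}\frac{\Lambda(n)^2}n\ll T.
\]
Each pair with $|\gamma|,|\gamma'|\le T$ and $|\gamma-\gamma'|\le1/j$ contributes at least $2/j$ to the left side. So there are $O(jT)$ such pairs.

The function $\big(\frac{\sin(y/2j)}{y/2j}\big)^2$ is $\gg1$ on $[-j,j]$. Its Fourier transform is $O(j)$ and is supported in $[-1/j,1/j]$. Using a translate of it as a majorant, we find for $|w_\gamma|\le1$ that the integral of $|\sum_{|\gamma|\le T}w_\gamma e^{i\gamma y}|^2$ over any interval of length $j$ is $O(j^2T)$. Its integral over $I$ is therefore $O(jT(j+|I|))$. The coefficients of $Z_{\rho,j}$ are $O(1/T)$ and those of $Z'_{\rho,j}$ are $O(1)$, which proves \eqref{L2}.
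\end{proof}

On an interval $I$ of length one, the $L^2$ norm of $Z_{\rho,j}$ is $O(je^{-j/2})$. Hence $Z_\rho=\sum_jZ_{\rho,j}$ converges in $L^2(I)$, uniformly in $I$. Letting $J\to\infty$ in \eqref{EF}, we obtain
\begin{equation}\label{local}
D_\rho(y)=-Z_\rho(y)+O(ye^{-y/2})\ \text{ for almost all }y\ge\log 2,\qquad \int_I|D_\rho|^2\ll1.
\end{equation}

\begin{prop}
Assume GRH for $L/K$. There is a constant $b_\rho$ such that, for all $x\ge3$,
\begin{align}
\sum_{N(\p)\le x}\frac{\chi_\rho(\p)}{\sqrt{N(\p)}}&=-\Big(\frac{\nu(\rho)}2+m_\rho\Big)\log y+b_\rho+\frac{D_\rho(y)+O(1)}y,\label{P1}\\
\frac1{\sqrt x}\sum_{N(\p)\le x}\chi_\rho(\p)&=\frac{D_\rho(y)+O(1)}y,\label{P2}\\
y^{m_\rho}\prod_{N(\p)\le x}L_\p(\tfrac12,\rho)&=\mathcal L(\rho)\exp\Big(\frac{D_\rho(y)+O(1)}y\Big).\label{P3}
\end{align}
\end{prop}

\begin{proof}
By partial summation,
\begin{equation}\label{Pi}
\Pi(x):=\sum_{N(\p)^k\le x}\frac{\chi_\rho(\p^k)}{kN(\p)^{k/2}}=\frac{D_\rho(y)}y+\int_{\log2}^yD_\rho(u)\Big(\frac1{2u}+\frac1{u^2}\Big)du.
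\end{equation}
The term $\gamma=0$ of $Z_\rho$ equals $2m_\rho$, and $\sum_{\gamma\ne0}|a_\rho(\gamma)|\gamma^{-2}$ converges. Integrating \eqref{local} term by term, we see that $D_\rho+2m_\rho$ has a bounded primitive on $[\log2,\infty)$. Integration by parts then gives, for some constant $b'$,
\begin{equation}\label{Pi2}
\Pi(x)=-m_\rho\log y+b'+(D_\rho(y)+O(1))/y.
\end{equation}

The terms with $k\ge3$ form an absolutely convergent series, and its tail $N(\p)^k>x$ is $\ll x^{-1/10}\sum_\p\sum_{k\ge3}N(\p)^{-2k/5}\ll x^{-1/10}$. For $k=2$, Chebotarev's theorem with its classical error term \cite{LO} yields
\begin{equation}\label{Mertens}
\sum_{N(\p)\le v}\frac{\chi_\rho(\p^2)}{N(\p)}=\nu(\rho)\log\log v+\text{constant}+O(1/\log v).
\end{equation}
Taking $v=\sqrt x$, we deduce \eqref{P1} from \eqref{Pi2}.

Next, partial summation gives
\[
\sum_{N(\p)^k\le x}\frac{\chi_\rho(\p^k)}k=\frac{\sqrt x\,D_\rho(y)}y+\int_{\log2}^yD_\rho(u)\frac{e^{u/2}}{u^2}\,du.
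\]
The integral is $O(\sqrt x/y^2)$ by \eqref{local}, and the terms with $k\ge2$ contribute $O(\sqrt x/y)$. This proves \eqref{P2}.

By \eqref{Mertens}, the logarithm of $\prod_{N(\p)\le x}L_\p(\hf,\rho)$ is $\Pi(x)+\hf\nu(\rho)\log2+O(1/y)$. It remains to identify $b'$. The identity
\[
\log L_K(\tfrac12+z,\rho)=z\int_0^\infty\Pi(e^y)e^{-zy}dy
\]
extends from $\Re z>\hf$ to $\Re z>0$. By \eqref{Pi2} and \eqref{local}, its right side is $m_\rho(\log z+\gamma_0)+b'+o(1)$ as $z\downarrow0$. Thus $\sqrt2^{\,\nu(\rho)}e^{b'}=\mathcal L(\rho)$, and \eqref{P3} follows.
\end{proof}

For unramified $\p$, orthogonality of characters gives
\begin{equation}\label{orth}
1-\delta_\sigma^{-1}\mathbf 1_{S_\sigma}(\p)=-\sum_\rho\overline{\chi_\rho(\sigma)}\chi_\rho(\p).
\end{equation}
Put $D_\sigma=\sum_\rho\overline{\chi_\rho(\sigma)}D_\rho$, and define $a_\sigma$, $Z_{\sigma,j}$ and $Z_\sigma$ in the same way. Under GRH, \eqref{P1} provides a constant $b(\sigma)$ for which the remainder in \eqref{AK} is
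\begin{equation}\label{R}
R_\sigma(x)=(-D_\sigma(y)+O(1))/y.
\end{equation}
Moreover $\sum_\rho\overline{\chi_\rho(\sigma)}\dim\rho$ equals $|G|-1$ if $\sigma=1$, and $-1$ otherwise. So \eqref{count} gives
\begin{equation}\label{dsigma}
\sum_{|\gamma|\le T}a_\sigma(\gamma)=d_\sigma T\log T+O(T)\qquad\text{with }d_\sigma\ne0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
For an infinite set $A\subset S$, let $U_A(n)$ be the sum of $N(\p)^{-1/2}$ over the first $n$ primes of $A$, and put
\[
W_A(v)=\sum_{\p\in A,\ N(\p)\le v}\Big(\frac1{\sqrt{N(\p)}}-\frac1{\sqrt v}\Big).
\]
The quantity $U_A(n)-n/\sqrt v$ is a sum of some of the numbers $N(\p)^{-1/2}-v^{-1/2}$ with $\p\in A$, while $W_A(v)$ is the sum of all the positive ones. This gives the familiar majorization inequality
\begin{equation}\label{maj}
U_A(n)\le W_A(v)+n/\sqrt v.
\end{equation}
Equality holds if $A$ has exactly $n$ primes of norm at most $v$, and also if $v$ is the norm of the $n$-th prime of $A$. Termwise integration gives
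\begin{equation}\label{Mellin}
z(2z+1)\int_0^\infty W_A(e^y)e^{-zy}dy=\sum_{\p\in A}N(\p)^{-\hf-z}\qquad(\Re z>\tfrac12).
\end{equation}

We first show that (i) implies (ii). Put $F_\sigma=W_S-\delta_\sigma^{-1}W_{S_\sigma}$. When \eqref{P2} is subtracted from \eqref{P1}, the term $D_\rho(y)$ cancels. By \eqref{orth},
\begin{equation}\label{F}
F_\sigma(x)=C(\sigma)\log\log x+b(\sigma)+O(1/\log x),
\end{equation}
with the same $b(\sigma)$ as in \eqref{R}. For large $x$, put $n=\pi_K(x)$ and $n'=\lfloor\delta_\sigma n\rfloor$, so that $0\le n-\delta_\sigma^{-1}n'\le|G|$. Let $x'$ be the norm of the $n'$-th prime of $S_\sigma$. Apply \eqref{maj} to $(S,n)$ and to $(S_\sigma,n')$. At $v=x$ the first is an equality, and at $v=x'$ the second is. Therefore
\begin{equation}\label{sandwich}
F_\sigma(x)\le\pi_{\hf,K}(x)-\delta_\sigma^{-1}\pi^*_{\hf}(x;\sigma)\le F_\sigma(x')+|G|/\sqrt{x'}.
\end{equation}
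Chebotarev's theorem gives $x'\sim x$, so (ii) follows from \eqref{F}.

Subtracting two instances of (ii) gives (iii).

Now assume (iii), and fix $\sigma,\tau$. For large $v$, let $n$ be the number of primes of $S_\sigma$ with norm at most $v$, and let $x$ be least with $\delta_\sigma\pi_K(x)\ge n$. Then $x\sim v$. Also $\delta_\sigma\pi_K(x)=n+O(1)$, since at most $[K:\Q]$ primes share a norm. By \eqref{maj},
\begin{align*}
\delta_\sigma^{-1}\pi^*_{\hf}(x;\sigma)&=\delta_\sigma^{-1}W_{S_\sigma}(v)+\pi_K(x)/\sqrt v+O(1),\\
\delta_\tau^{-1}\pi^*_{\hf}(x;\tau)&\le\delta_\tau^{-1}W_{S_\tau}(v)+\pi_K(x)/\sqrt v.
\end{align*}
Hence $\delta_\sigma^{-1}W_{S_\sigma}(v)-\delta_\tau^{-1}W_{S_\tau}(v)\le O(\log\log v)$. Exchanging $\sigma$ and $\tau$ gives the same bound for the absolute value. Since $\sum_{[\sigma]}\delta_\sigma\chi_\rho(\sigma)=0$, it follows that
\[
\sum_{[\sigma]}\chi_\rho(\sigma)W_{S_\sigma}(v)\ll\log\log v.
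\]
By \eqref{Mellin}, the series $\sum_\p\chi_\rho(\p)N(\p)^{-s}$ continues holomorphically to $\Re s>\hf$. So does $\log L_K(s,\rho)$, and (i) holds.

Finally, suppose that (i)--(iii) hold and that the error in (ii) is $o(1/\log x)$ for some $\sigma$. By \eqref{P2}, the continuous function $F_\sigma(e^y)$ has piecewise derivative $(-D_\sigma(y)+O(1))/(2y)$. So \eqref{local} and the Cauchy--Schwarz inequality give $F_\sigma(x')-F_\sigma(x)=o(1/y)$ whenever $x'\sim x$. By \eqref{sandwich}, the error in \eqref{F} is then $o(1/y)$.

By \eqref{dsigma} there is $\gamma\ne0$ with $a_\sigma(\gamma)\ne0$. Let $z=\eta+i\gamma$ with $\eta\downarrow0$. The Laplace transform of $C(\sigma)\log y+b(\sigma)$ stays bounded, so that of $F_\sigma(e^y)$ is $o(\log(1/\eta))$. On the other hand, \eqref{Mellin} and \eqref{orth} give
\[
z(2z+1)\int_0^\infty F_\sigma(e^y)e^{-zy}dy=-\sum_\rho\overline{\chi_\rho(\sigma)}\log L_K(\tfrac12+z,\rho)+O(1).
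\]
Here the squares of primes contribute $O(1)$, because Artin $L$-functions are holomorphic and nonzero at $1+2i\gamma$. The right side is $a_\sigma(\gamma)\log(1/\eta)+O(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{euler}]
For large $x$, the sets $P(x)$ and $\{\p:N(\p)\le x\}$ differ only in primes with norm in $[x/2,2x]$. Passing from the second set to the first therefore changes the logarithm of the Euler product by
\[
\sum_{[\sigma]}\chi_\rho(\sigma)\big(\pi^*_{\hf}(x;\sigma)-\pi_{\hf}(x;\sigma)\big)+O(1/y).
\]
By Theorem \ref{main}(ii) and \eqref{R}, the difference in parentheses is $(-\delta_\sigma D_\sigma(y)+O(1))/y$. Orthogonality gives
\begin{equation}\label{invert}
\sum_{[\sigma]}\delta_\sigma\chi_\rho(\sigma)D_\sigma=D_\rho,
\end{equation}
so the change cancels the term $D_\rho(y)/y$ in \eqref{P3}.
\end{proof}

\section{Bias of primes ordered by norm}

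In this section we assume GRH for $L/K$ and study the remainder $R_\sigma$ of \eqref{AK}.

\subsection{Exceptional intervals}

\begin{thm}\label{norm}
There are constants $\kappa>0$ and $B\ge2$, depending only on $L/K$, such that the following hold for all $\sigma\in G$ and $X\ge3$.
\begin{enumerate}[(i)]
\item For any number of points $3\le x_0<x_1<\dots<x_r\le X$,
\[
\sum_{i=1}^r|R_\sigma(x_i)-R_\sigma(x_{i-1})|^2\ll\log^2X.
\]
\item For $V\ge1$, the set of $x\in[X,2X]$ with $|R_\sigma(x)|>V/\log x$ has measure $O(Xe^{-2\kappa\sqrt V})$.
\item For $0<\varepsilon\le1$, the set of $x\in[e^{B/\varepsilon},X]$ with $|R_\sigma(x)|>\varepsilon$ is covered by $O(\varepsilon^{-2}\log^2X)$ intervals of the form $[a,\,a+ae^{-\kappa\sqrt{\varepsilon\log a}}]$.
\end{enumerate}
\end{thm}

For a function $f$ on an interval $I$, let $[f]_I$ be the supremum of $(\sum_i|f(t_i)-f(t_{i-1})|^2)^{1/2}$ over finite increasing sequences in $I$. This seminorm is at most the total variation, and it is subadditive when $I$ is cut into closed subintervals. We need an elementary form of the embedding of a Besov space into the functions of bounded quadratic variation (cf.\ \cite{BP}).

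\begin{lem}\label{var}
If $f$ is continuously differentiable on $I$, then $[f]_I^2\le4\int_I|f||f'|$.
\end{lem}

\begin{proof}
For real $\alpha,\beta$ we have $(\alpha-\beta)^2\le2\big|\alpha|\alpha|-\beta|\beta|\big|$. So for real $f$, the quantity $[f]_I^2$ is at most twice the total variation of $f|f|$, and this variation is $2\int_I|ff'|$. For complex $f$, add the inequalities for the real and imaginary parts and apply the Cauchy--Schwarz inequality to the integrand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{norm}]
(i) Let $f_\rho(x)$ be the left side of \eqref{P1}. By \eqref{orth}, $R_\sigma$ is a linear combination of the $f_\rho$, of $\log\log x$, and of a function of bounded variation. Cutting at the points $3^{2^k}$, we see that it suffices to prove
\[
[f_\rho]_{[X,X^2]}\ll Y:=\log X
\]
for integers $X\ge3$. Since $f_\rho(x)$ depends only on $\lfloor x\rfloor$, we need only consider sequences of distinct integers.

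On $[X,X^2]$, the integral in \eqref{Pi} has total variation $O(1)$ by \eqref{local}. The terms of $\Pi$ with $k\ge2$ also have total variation $O(1)$ there. It remains to treat $D_\rho(y)/y$. Taking $J=\lceil4Y\rceil$ in \eqref{EF} gives
\[
\frac{D_\rho(y)}y=-\sum_{j\le J}\frac{Z_{\rho,j}(y)}y+O(x^{-1/2})\qquad(Y\le y\le2Y).
\]
At distinct integers, the error terms contribute $\ll(\sum_{n\le X^2}1/n)^{1/2}\ll\sqrt Y$. For $f(y)=Z_{\rho,j}(y)/y$ with $j\le J$, the bound \eqref{L2} gives
\[
\int_Y^{2Y}|f|^2\ll e^{-j},\qquad\int_Y^{2Y}|f'|^2\ll e^j.
\]
Hence $[f]_{[Y,2Y]}\ll1$ by Lemma \ref{var}. Summing over the $J\ll Y$ values of $j$ proves (i).

(ii) We may assume that $V$ is large. By \eqref{R} and \eqref{local},
\begin{equation}\label{RZ}
yR_\sigma(e^y)=Z_\sigma(y)+O(1)
\end{equation}
for almost all $y\ge\log3$. By \eqref{count}, $Z_{\sigma,j}(y)\ll j$ for all $y$. Put $J=\lfloor2\kappa\sqrt V\rfloor$. If $\kappa$ is small enough, the blocks with $j\le J$ and the term $O(1)$ contribute at most $V/2$ to \eqref{RZ}. The remaining blocks have $L^2$ norm $O(Je^{-J/2})$ on $[\log X,\log X+1]$. So their sum exceeds $V/2$ in absolute value on a set of $y$ of measure $\ll J^2e^{-J}V^{-2}\ll e^{-2\kappa\sqrt V}$. Since $dx=e^y\,dy$, this proves (ii).

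(iii) The function $R_\sigma$ is monotone between consecutive integers. So the set of $x\in[e^{B/\varepsilon},X]$ with $|R_\sigma(x)|>\varepsilon/2$ has finitely many connected components. Suppose that $r$ of them contain a point with $|R_\sigma|>\varepsilon$. Any two are separated by a point with $|R_\sigma|\le\varepsilon/2$, so (i) gives $(r-1)\varepsilon^2\ll\log^2X$.

Let $a$ be the left end of a component, and apply (ii) on $[a,2a]$ with $V=\hf\varepsilon\log a\ge B/2$. The part of the component in $[a,2a]$ has length $\ll ae^{-\sqrt2\kappa\sqrt{\varepsilon\log a}}$. If $B$ is large, this length is at most $ae^{-\kappa\sqrt{\varepsilon\log a}}$. As this is less than $a$, the part in $[a,2a]$ is the whole component.
\end{proof}

\subsection{Geometric progressions}

\begin{cor}\label{geom}
There is a set $\mathcal Q\subset(1,\infty)$ of Hausdorff dimension zero, independent of $L/K$, with the following property. If $q>1$, $q\notin\mathcal Q$ and $\eta>0$, then for all $\sigma$ and $\rho$, as $x=q^n\to\infty$, both
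\[
R_\sigma(x)\qquad\text{and}\qquad(\log x)^{m_\rho}\prod_{N(\p)\le x}L_\p(\tfrac12,\rho)-\mathcal L(\rho)
\]
are $O_{q,\eta}\big((\log\log x)^{2+\eta}/\log x\big)$.
\end{cor}

\begin{proof}
Fix $\sigma$ and an integer $k\ge1$. Put $\varepsilon_n=(\log n)^{2+1/k}/n$ and
\[
\mathcal E_n=\{u\in[1/k,k]:|R_\sigma(e^{nu})|>\varepsilon_n\}.
\]
For large $n$ we have $\varepsilon_n\le1$ and $n/k\ge B/\varepsilon_n$. Apply Theorem \ref{norm}(iii) with $X=e^{nk}$. An interval of the covering that contains some $e^{nu}$ with $u\ge1/k$ has $\log a\ge n/(2k)$. Hence $\mathcal E_n$ is covered by $O_k(n^4)$ intervals of length at most
\[
\ell_n=\exp\big(-\kappa(2k)^{-1/2}(\log n)^{1+1/(2k)}\big).
\]
The series $\sum_nn^4\ell_n^s$ converges for every $s>0$. So the set of $u$ lying in infinitely many $\mathcal E_n$ has Hausdorff dimension zero.

Take the union of these sets over the countably many choices of $k$, $\sigma$ and $L/K$, and let $\mathcal Q$ be its image under $u\mapsto e^u$. This gives the bound for $R_\sigma$. The bound for the Euler product follows from \eqref{R}, \eqref{invert} and \eqref{P3}.
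\end{proof}

\subsection{Sets of density one}

\begin{cor}\label{density}
Let $\sigma\in G$, and let $\omega$ be positive and nondecreasing. The set of $x$ with $|R_\sigma(x)|\le\omega(x)/\log x$ has natural density one if and only if $\omega(x)\to\infty$.
\end{cor}

\begin{proof}
If $\omega(x)\to\infty$, then by Theorem \ref{norm}(ii) the complement has upper density $O(e^{-2\kappa\sqrt V})$ for every $V$.

For the converse we follow Littlewood's idea \cite{Li} of moving a singularity from $y=0$ to large $y$. By \eqref{RZ}, it suffices to show for every $V$ that the set of $x$ with $|Z_\sigma(\log x)|>V$ has positive lower density. For $T\ge2$, integration by parts and then partial summation with \eqref{dsigma} give
\[
\int Z_\sigma(y)\big(\tfrac12g(Ty)-Tg'(Ty)\big)dy=\frac1T\sum_\gamma a_\sigma(\gamma)h\Big(\frac\gamma T\Big)=d_\sigma\log T\int_0^\infty h+O(1).
\]
The test function on the left has bounded $L^1$ norm. So $Z_\sigma$ is not essentially bounded on $I=[-\hf,\hf]$, and $|Z_\sigma|>V+1$ on a subset of $I$ of measure $\mu>0$.

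The function $Z_\sigma$ is a limit of trigonometric polynomials in $L^2$, uniformly on unit intervals. These polynomials are almost periodic. Hence there is $H$ such that every interval of length $H$ contains a number $t$ with
\[
\int_I|Z_\sigma(y+t)-Z_\sigma(y)|^2dy<\mu/2.
\]
For such $t$, we have $|Z_\sigma|>V$ on a subset of $t+I$ of measure at least $\mu/2$. Thus $|Z_\sigma(\log x)|>V$ on a subset of $[e^{-H-1}X,X]$ of measure at least $\hf\mu e^{-H-1}X$, for every $X$.
\end{proof}

\section{Bias against splitting and principal primes}

\begin{cor}\label{split}
Assume GRH for $L/K$. Put $d=[L:K]$, and let $t$ be the number of elements of order two in $G$. List by norm all primes $\p_1,\p_2,\dots$ of $K$, and the completely split primes $\mathfrak q_1,\mathfrak q_2,\dots$. Then for all $n\ge3$,
\[
\sum_{k\le dn}\frac1{\sqrt{N(\p_k)}}-d\sum_{k\le n}\frac1{\sqrt{N(\mathfrak q_k)}}=C(1)\log\log(n\log n)+b(1)+O\Big(\frac1{\log n}\Big),
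\]
and $C(1)\ge t/2$. In particular $C(1)>0$ if $d$ is even. If $L$ is the Hilbert class field of $K$, then $d$ is the class number and the $\mathfrak q_k$ are the principal primes.
\end{cor}

\begin{proof}
Apply Theorem \ref{main}(ii) with $\sigma=1$ and $x=N(\p_{dn})$. Here $\pi_K(x)=dn+O(1)$ and $x\asymp n\log n$, which gives the formula. The Frobenius--Schur formula gives $\sum_\rho\nu(\rho)\dim\rho=t$. Also $\sum_\rho m_\rho\dim\rho$ is the order of $\zeta_L/\zeta_K$ at $\hf$, which is nonnegative by the Aramata--Brauer theorem. The last assertion is class field theory.
\end{proof}

\begin{ex}\label{four}
Let $L/K=\Q(\sqrt{-1})/\Q$, with nontrivial character $\chi$. Then $\nu(\chi)=1$, and $L(\hf,\chi)=1-3^{-1/2}+5^{-1/2}-\cdots>0$. So $C(\sigma)=\hf\chi(\sigma)$. Taking $x$ to be the $2n$-th prime in Theorem \ref{main}(iii) gives \eqref{mod4}.
\end{ex}

\section{Perspectives}

We have not proved that $R_\sigma(x)\to0$ along all real $x$, which would be DRH itself. Our method bounds the contribution of the zeros with $|\gamma|\le T$ to $R_\sigma(x)$ only by $O(\log^2T/\log x)$. Removing the intervals of Theorem \ref{norm}(iii) would require cancellation among the numbers $x^{i\gamma}$ at each individual $x$, once $\log T$ is of order $\sqrt{\log x}$ or larger.

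In fact, replacing ``of dimension zero'' by ``countable'' in Corollary \ref{geom} would already prove DRH. This follows from the category argument of Croft and Kingman \cite{Ki}.

\begin{prop}
Assume GRH for $L/K$. If $R_\sigma(q^n)\to0$ for all $q>1$ outside a meagre set, then $R_\sigma(x)\to0$ as $x\to\infty$.
\end{prop}

\begin{proof}
Suppose not. Since $R_\sigma$ is right continuous, there are $\varepsilon>0$ and an unbounded open set $U\subset(2,\infty)$ with $|R_\sigma(e^y)|>\varepsilon$ for $y\in U$. For $0<\alpha<\beta$ and any $k$, the union of the intervals $(n\alpha,n\beta)$ with $n\ge k$ contains a half-line. Hence the open set $\bigcup_{n\ge k}n^{-1}U$ is dense in $(0,\infty)$. The intersection of these sets over $k$ is comeagre, and $R_\sigma(e^{nu})\not\to0$ for each $u$ in it. By Baire's theorem this contradicts the hypothesis.
\end{proof}

\end{document}
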